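# Maximum scattered linear sets of PG(1, qⁿ) for every even n ≥ 6 and every q ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csajbók, Marino and Zullo obtained a new maximum scattered linear set of $\mathrm{PG}(1,q^6)$ from the trinomial $x^q+x^{q^3}+cx^{q^5}$. We place their example in a family defined for all even $n\ge 6$ and in every characteristic. We determine exactly which members are scattered and when two of them are equivalent. The family contains the known scattered trinomials and quadrinomials. It gives new linear sets and MRD codes for every even $n\ge6$ and every $q\ge3$. We also determine, for every $q$, all scattered polynomials $ax^q+bx^{q^3}+cx^{q^5}$ over $\mathbb F_{q^6}$.

## 1. Introduction

Let $K=\mathbb F_{q^n}$. An $\mathbb F_q$-subspace $U\subset K^2$ is *scattered* if it meets every one-dimensional $K$-subspace in $\mathbb F_q$-dimension at most one. If also $\dim U=n$, then $U$ and its linear set $L_U=\{\langle u\rangle_K:0\ne u\in U\}$ are *maximum scattered*. A $q$-polynomial $f$ is scattered if its graph $U_f=\{(x,f(x)):x\in K\}$ is scattered. The symbols GL, ΓL and PΓL refer to the groups of $K^2$.

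Throughout,
$$n=2t,\qquad t\ge3,\qquad F=\mathbb F_{q^t},\qquad \bar x=x^{q^t}.$$

### Previous results

Up to equivalence and adjoints, the known scattered polynomials are the following; see the lists in [2, 8]. Here $\rho$ generates $\mathrm{Gal}(K/\mathbb F_q)$.

* **(P)** The monomials $x^\rho$, of pseudoregulus type [4].
* **(LP)** The binomials $x^\rho+\delta x^{\rho^{-1}}$ with $N_{K/\mathbb F_q}(\delta)\ne0,1$ [13, 18].
* **(B)** Certain binomials $\delta x^{q^s}+x^{q^{s+t}}$, for $n=6,8$ [6].
* **(T)** Certain trinomials $x^q+x^{q^3}+cx^{q^5}$, for $n=6$. Csajbók, Marino and Zullo [7] treated $c^2+c=1$ for odd $q\equiv0,\pm1\pmod5$. Marino, Montanucci and Zullo [14] extended this to all odd $q$. For large even $q$, Bartoli, Longobardi, Marino and Timpanella [2] found about $q^3$ suitable values $c\notin\mathbb F_{q^2}$.
* **(Q)** For odd $q$, certain quadrinomials
$$\psi=m\big(x^\rho-h^{1-\rho^{t+1}}x^{\rho^{t+1}}\big)+x^{\rho^{t-1}}+h^{1-\rho^{-1}}x^{\rho^{-1}},\qquad m\in F^*,\quad h\bar h=\pm1.$$
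 These were developed in [3, 9, 10, 16, 20, 21]. The most general sufficient conditions are due to Giannoni, Grimaldi, Longobardi and Timpanella [8].

For $n=5$ only (P) and (LP) occur [1]. In even characteristic, these two were the only families known for infinitely many $n$.

### New results

Let $\sigma$ generate $\mathrm{Gal}(F/\mathbb F_q)$. Let $T:F^2\to F^2$ be given by $Tx=Ax^\sigma$, with $A\in\mathrm{GL}(2,F)$. The map $T^t$ is $F$-linear, and its matrix satisfies $A(T^t)^\sigma A^{-1}=T^t$. Hence the characteristic polynomial $\chi_T$ of $T^t$ lies in $\mathbb F_q[X]$. For $\theta\in K\setminus F$ define
$$U(T,\theta)=\{x+\theta\,Tx:\ x\in F^2\}\subset K^2 .$$
Since $K^2=F^2\oplus\theta F^2$, this subspace has $\mathbb F_q$-dimension $n$.

**Theorem A.** *The subspace $U(T,\theta)$ is scattered if and only if $\chi_T$ is irreducible over $\mathbb F_q$ and $N_{K/\mathbb F_q}(\theta)\,\chi_T(0)\neq1$.*

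**Theorem B.** *Each scattered $U(T,\theta)$ has a stabiliser of order $q^2-1$ in GL. The scattered subspaces $U(T,\theta)$ fall into exactly*
$$\mathcal N=\frac{\varphi(t)}2\left\lfloor\frac{q^{t+1}(q-2)}2\right\rfloor$$
*GL-classes, where $\varphi$ is Euler's function. If $q$ is the $e$-th power of a prime, they define at least $\mathcal N/(2en)$ pairwise PΓL-inequivalent linear sets.*

The exact equivalence criteria are Propositions 3.2 and 3.3.

**Theorem C.** *The graph of every scattered polynomial of type (T) or (Q) is GL-equivalent to some $U(T,\theta)$. The linear set of a scattered $U(T,\theta)$ is PΓL-inequivalent to all the linear sets listed in (P), (LP), (B), (T), (Q) in each of these cases:*

1. *$q$ is even and $t\ge4$;*
2. *$q$ is odd, $t$ is even, and $\theta$ is a square in $K$;*
3. *$q$ and $t$ are odd, $\operatorname{tr}(T^t)\ne0$, and, if $t=3$, $\bar\theta\ne-\theta$;*
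4. *$q$ is even and $t=3$, with the exception of at most $4(q^3-q)$ GL-classes.*

*Such new linear sets exist for every even $n\ge6$ and every $q\ge3$.*

**Theorem D.** *Let $n=6$, let $q$ be any prime power, and write $N=N_{q^6/q^2}$. The polynomial $f=ax^q+bx^{q^3}+cx^{q^5}\in K[x]$ is scattered if and only if $N(a)\ne N(c)$ and the elements*
$$u=\frac{ab^{q^2}c^{q^4}-N(c)}{N(a)-N(c)},\qquad v=\frac{N(b)-N(c)}{N(a)-N(c)}$$
*satisfy*
$$v+\bar v\ne1\qquad\text{and}\qquad \big(u=v\ \text{ or }\ u+\bar u=1\big).$$
*If $f$ is scattered and $u=v$, then $f$ or $f^{-1}$ is a scalar multiple of a polynomial of type (P) or (LP). If $f$ is scattered and $u+\bar u=1$, then $U_f$ is GL-equivalent to some $U(T,\theta)$.*

By Sheekey [18], a scattered $f$ gives an MRD code $\langle x,f\rangle_K$ in $\mathbb F_q^{n\times n}$ of minimum distance $n-1$. Two such codes are equivalent exactly when the graphs are ΓL-equivalent. Thus we also obtain at least $\mathcal N/(en)$ inequivalent MRD codes. Those in cases 1–4 are inequivalent to all codes arising from the list above.

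**Sources of ideas.** Viewed over $F$, the subspace $U(T,\theta)$ defines a linear set of pseudoregulus type in $\mathrm{PG}(3,q^t)$ [12]. The idea of seeking $K$-scattered subspaces among these comes from [6]. The norm condition is of the kind used in [13, 18]. The two-step argument for sufficiency in Theorem A parallels Carlet's bivariate construction of APN functions [5].

## 2. Proof of Theorem A

We first recall standard facts on semilinear maps.

**Lemma 2.1.**

(a) *$T$ has no invariant one-dimensional $F$-subspace if and only if $\chi_T$ is irreducible over $\mathbb F_q$.*

(b) *Fix $\sigma$. Every monic irreducible quadratic $\chi\in\mathbb F_q[X]$ equals $\chi_T$ for exactly one $\mathrm{GL}(2,F)$-conjugacy class of maps $T$. The $F$-linear maps commuting with such a $T$ form a field of order $q^2$.*

*Proof.* (a) If $Tx=\lambda x$ with $x\neq 0$, then $T^tx=N_{F/\mathbb F_q}(\lambda)x$, so $\chi_T$ has a root in $\mathbb F_q$. Conversely, write a root $r\in\mathbb F_q^*$ as $N_{F/\mathbb F_q}(\lambda)$. On the nonzero $T$-invariant space $\ker(T^t-r)$ we have $(\lambda^{-1}T)^t=1$. By Hilbert's Theorem 90, $\lambda^{-1}T$ fixes a nonzero vector.

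(b) For the skew polynomial ring $F[Y;\sigma]$ one has
$$F[Y;\sigma]/(\chi(Y^t))\cong M_t(\mathbb F_{q^2});$$
see for instance [19]. Conjugacy classes of maps $T$ with $\chi_T=\chi$ correspond to isomorphism classes of modules of order $q^{2t}$ over this ring. The only such module is $\mathbb F_{q^2}^{\,t}$, and its endomorphism ring is $\mathbb F_{q^2}$. ∎

Write $[x,y]=\det(x,y)$, and put
$$D=\det A,\qquad s=\theta+\bar\theta,\qquad \nu=\theta\bar\theta,\qquad \kappa=N_{F/\mathbb F_q}(\nu D)=N_{K/\mathbb F_q}(\theta)\chi_T(0).$$
For $x,y\in F^2$ let $d=[x,y]$ and $B=[x,Ty]+[Tx,y]$. Since $[Tx,Ty]=Dd^\sigma$ and $\theta^2=s\theta-\nu$,
$$[x+\theta Tx,\ y+\theta Ty]=(d-\nu Dd^\sigma)+\theta\,(B+sDd^\sigma).\tag{1}$$
Both expressions in parentheses lie in $F$. The subspace $U(T,\theta)$ is scattered exactly when (1) vanishes only for $\mathbb F_q$-dependent $x,y$.

**Sufficiency.** Suppose that (1) vanishes and $x\ne0$. Then $d=\nu Dd^\sigma$. Taking norms and using $\kappa\ne1$ gives $d=0$. So $y=\lambda x$ with $\lambda\in F$, and
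$$0=B=(\lambda^\sigma-\lambda)[x,Tx].$$
By Lemma 2.1(a), $[x,Tx]\ne0$. Hence $\lambda\in\mathbb F_q$.

**Necessity.** If $\chi_T$ is reducible, then $T$ has an invariant line $Fx$. In that case $U(T,\theta)\cap Kx$ has dimension at least $t$.

Now suppose $\kappa=1$. By Hilbert 90, the $\mathbb F_q$-linear map $d\mapsto d-\nu Dd^\sigma$ is singular. So (1) is an alternating bilinear map from $\mathbb F_q^n\times\mathbb F_q^n$ to an $(n-1)$-dimensional space. In coordinates it is $M(x)y$, where $M(X)$ is an $(n-1)\times n$ matrix of linear forms with $M(X)X=0$.

The vector of signed maximal minors of $M(X)$ is either zero or spans the kernel of $M(X)$ over $\mathbb F_q(X_1,\dots,X_n)$. It therefore equals $G(X)X$ for a rational function $G$. As the $X_i$ are coprime, $G$ is zero or a form of degree $n-2$.

By the Chevalley–Warning theorem, $G(x)=0$ for some nonzero $x\in\mathbb F_q^n$. Then $M(x)$ has rank at most $n-2$, so (1) vanishes for some $y\notin\mathbb F_qx$. ∎

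## 3. Equivalence and proof of Theorem B

By Dedekind's lemma, a sum of $F$-semilinear maps with distinct companion automorphisms is zero only if every summand is zero. The next lemma is a vector form of the uniqueness of the transversals of a pseudoregulus [12].

**Lemma 3.1.** *Let $T,T'$ have companion automorphisms $\sigma,\sigma'$, and let $g\in\mathrm{GL}$ map $U(T,\theta)$ onto $U(T',\theta')$. Then $\sigma'=\sigma^{\pm1}$. If $\sigma'=\sigma$, then $gF^2=F^2$ and $g(\theta F^2)=\theta'F^2$.*

*Proof.* For $x,y\in F^2$ write
$$g(x+\theta y)=(g_{11}x+g_{12}y)+\theta'(g_{21}x+g_{22}y),$$
with $F$-linear maps $g_{ij}:F^2\to F^2$. Then
$$g_{21}+g_{22}T=T'g_{11}+T'g_{12}T.$$
The four terms have automorphisms $1,\sigma,\sigma',\sigma'\sigma$. If $\sigma'\ne\sigma^{-1}$, it follows that $g_{21}=g_{12}=0$. If $\sigma'\ne\sigma$, it follows that $g_{11}=g_{22}=0$. Since $g\ne0$ and $\sigma\neq\sigma^{-1}$, both claims follow. ∎

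Substituting $y=Tx$ gives
$$U(T,\theta)=\theta\,U(T^{-1},\theta^{-1}).\tag{2}$$
So it suffices to compare subspaces with the same $\sigma$.

**Proposition 3.2.** *Two scattered subspaces $U(T,\theta)$ and $U(T',\theta')$ with the same $\sigma$ are GL-equivalent if and only if $\theta=c\theta'$ and $\chi_{T'}=\chi_{cT}$ for some $c\in F^*$. The stabiliser of a scattered $U(T,\theta)$ has order $q^2-1$.*

*Proof.* By Lemma 3.1, an equivalence $g$ lies in $\mathrm{GL}(2,F)$, and $\theta=c\theta'$ with $c\in F^*$. For any such $g$ and $c$,
$$gU(T,\theta)=U(g(cT)g^{-1},\theta').$$
Now apply Lemma 2.1(b). ∎

An automorphism of $K$ acts on the family by acting on $\theta$ and on the entries of $A$. Thus Proposition 3.2 also decides ΓL-equivalence.

**Counting GL-classes.** There are $\varphi(t)/2$ pairs $\{\sigma,\sigma^{-1}\}$. Fix $\sigma$, and fix a representative $\theta$ of each of the $q^t$ nontrivial cosets in $K^*/F^*$. The classes correspond bijectively to the pairs $(\theta,\chi)$, where $\chi$ is a monic irreducible quadratic with $\chi(0)\ne N_{K/\mathbb F_q}(\theta)^{-1}$.

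There are $q(q-1)/2$ monic irreducible quadratics. If $q$ is even, each nonzero constant term occurs $q/2$ times, so $q^{t+1}/2$ pairs are excluded.

If $q$ is odd, a nonzero constant term occurs $(q-1)/2$ times if it is a square, and $(q+1)/2$ times otherwise. The norm of $\theta$ is a square exactly when $\theta$ is a square in $K$, and $F^*$ consists of squares of $K$. So the number of excluded pairs is
$$\frac{q^t-1}2\cdot\frac{q-1}2+\frac{q^t+1}2\cdot\frac{q+1}2=\frac{q^{t+1}+1}2 .$$
In both cases $\lfloor q^{t+1}(q-2)/2\rfloor$ pairs remain. This gives $\mathcal N$.

**Linear sets.** Let $\perp$ denote orthogonality for the form $\mathrm{Tr}_{K/\mathbb F_q}[\cdot,\cdot]$ on $K^2$. For $\dim U=n$ one has $L_{U^\perp}=L_U$; see [17]. We use two known theorems.

* **McConnel [15].** If all difference quotients of a function on a finite field lie in a proper multiplicative subgroup, then the function has the form $a+bx^\phi$ for a field automorphism $\phi$.
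* **Pepe [17, Theorem 1].** If $U,W$ are maximum scattered and $L_U=L_W$ is not of pseudoregulus type, then $W=\lambda U$ or $W=\lambda U^\perp$ for some $\lambda\in K^*$.

The second statement is the scattered case of Pepe's theorem. Its two further alternatives concern subspaces that contain a nonzero $\mathbb F_{q^d}$-subspace with $d>1$, and these are not scattered.

**Proposition 3.3.** *Let $U=U(T,\theta)$ be scattered, and let $W$ be maximum scattered. Then $L_W$ is PΓL-equivalent to $L_U$ if and only if $W$ is ΓL-equivalent to $U$ or to*
$$U^*=U((\nu D)^{-1}T,\theta).$$

*Proof.* Define $\pi:K\to F$ by $\pi(a+b\theta)=a$ for $a,b\in F$. As in (1),
$$\pi\big([x+\theta Tx,\ y+\theta(\nu D)^{-1}Ty]\big)=d-d^\sigma,$$
which has trace zero over $\mathbb F_q$. The functional $\mathrm{Tr}_{F/\mathbb F_q}\circ\pi$ has the form $z\mapsto\mathrm{Tr}_{K/\mathbb F_q}(\lambda z)$ with $\lambda\ne0$. Comparing dimensions gives $U^\perp=\lambda U^*$.

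By Pepe's theorem, it remains to show that $L_U$ is not of pseudoregulus type. If it were, $U$ would be ΓL-equivalent to a graph $U_f$ with $N_{K/\mathbb F_q}(f(x)/x)=1$ for all $x\ne0$. Theorem A forces $q>2$, so $f$ would be a monomial by McConnel's theorem. The stabiliser of $U$ would then have order at least $q^n-1$, contradicting Proposition 3.2. ∎

Since $|\mathrm{Aut}(K)|=en$, each PΓL-class of linear sets arises from at most $2en$ GL-classes. This proves Theorem B. ∎

## 4. Explicit forms

Take $T(a,b)=(b^\sigma,\mu a^\sigma)$ with $\mu\in F^*$. By Theorem A and Lemma 2.1(a), the subspace
$$\{(a+\theta b^\sigma,\ b+\theta\mu a^\sigma):a,b\in F\}\tag{3}$$
is scattered if and only if $\mu\notin\{z^{1+\sigma}:z\in F\}$ and $N_{F/\mathbb F_q}(-\mu\theta\bar\theta)\ne1$. For even $t$ this gives examples for all $q\ge3$.

**Proposition 4.1.** *The graph of a scattered quadrinomial $\psi$ of type (Q) is GL-equivalent to a subspace (3). For this subspace, $\operatorname{tr}(T^t)=0$ if $t$ is odd, and $\theta$ is a nonsquare in $K$ if $t$ is even.*

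*Proof.* Put $\eta=h\bar h=\pm1$. Following [9], write $\psi=L+M$, where
$$L(x)=m(x^\rho-\eta h^{1+\rho}\bar x^\rho),\qquad M(x)=\bar x^{\rho^{-1}}+h^{1-\rho^{-1}}x^{\rho^{-1}}.$$
By Hilbert 90, $\ker M=F\xi$ and $\ker L=F\zeta$, where
$$\bar\xi/\xi=-h^{\rho-1},\qquad\bar\zeta/\zeta=\eta h^{-1-\rho^{-1}}.$$
These kernels are distinct, since $\psi$ is scattered. Hence $\theta=\zeta/\xi\notin F$, and $\alpha=L(\xi)$ and $\beta=M(\zeta)$ are nonzero.

Conjugating the formulas for $L$ and $M$ gives $\bar\alpha/\alpha=-\eta h^{-1-\rho}$ and $\bar\beta/\beta=h^{\rho^{-1}-1}$. Therefore
$$\frac{\overline{\alpha/\beta}}{\alpha/\beta}=-\eta h^{-\rho-\rho^{-1}}=\frac{\bar\theta}{\theta},$$
so $\alpha=\mu\theta\beta$ with $\mu\in F^*$. For $x=a\xi+b^\rho\zeta$ with $a,b\in F$ we obtain
$$(x,\psi(x))=\big(\xi(a+\theta b^\rho),\ \beta(b+\theta\mu a^\rho)\big).$$
This proves the equivalence.

If $t$ is odd, the matrix of $T^t$ is antidiagonal, so its trace is zero. Let $t$ be even, and let $\rho$ be the $q^j$-th power map. The integers $(q^t+1)/2$ and $k=(q^j+q^{j(2t-1)})/2$ are odd. Hence
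$$\theta^{(q^n-1)/2}=(-\eta h^{-2k})^{(q^t+1)/2}=-\eta\cdot\eta^{-k}=-1.\qquad∎$$

**Proposition 4.2.** *Let $t$ be odd and let $\tau$ generate $\mathrm{Gal}(K/\mathbb F_{q^2})$. Let $\alpha,\gamma\in K^*$ satisfy $\alpha\bar\alpha=\gamma\bar\gamma$ and $\gamma\ne\bar\alpha$. Then*
$$W(\alpha,\gamma)=\{(x+\alpha x^\tau,\ \bar x+\gamma\bar x^\tau):x\in K\}$$
*is GL-equivalent to some $U(T,\theta)$ with $\bar\theta/\theta=\bar\alpha/\gamma$. It is scattered if and only if*
$$N_{K/\mathbb F_{q^2}}(\alpha)\ne N_{K/\mathbb F_{q^2}}(\gamma)\qquad\text{and}\qquad N_{K/\mathbb F_q}(\alpha)\ne1.$$

*Proof.* The space $V=\{(x,\bar x):x\in K\}$ is the $F$-span of a $K$-basis of $K^2$, so we may use it in place of $F^2$. Choose $\lambda\in K^*$ with $\lambda/\bar\lambda=\alpha/\gamma$, and put $\theta=\alpha/\lambda=\gamma/\bar\lambda$. Then $\bar\theta/\theta=\bar\alpha/\gamma\ne1$.

Let $T$ act on $V\cong K$ by $x\mapsto\lambda x^\tau$. The restriction of $\tau$ generates $\mathrm{Gal}(F/\mathbb F_q)$, and $W(\alpha,\gamma)=(1+\theta T)V$. The map $T^t$ is multiplication by $\omega=N_{K/\mathbb F_{q^2}}(\lambda)$, so $\chi_T=(X-\omega)(X-\bar\omega)$. This is irreducible exactly when $\omega\ne\bar\omega$. Also $\kappa=N_{K/\mathbb F_q}(\theta\lambda)=N_{K/\mathbb F_q}(\alpha)$. Now apply Theorem A. ∎

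**Example.** Let $q$ and $t$ be odd. Let $r\in\mathbb F_{q^2}$ satisfy $(r\bar r)^t\ne1$ and $r^t+\bar r^t\ne0$. Then
$$f_r(x)=\frac{1+r^t}{2}\,x^{q^t}+\sum_{i=1}^{t-1}r^ix^{q^{t+2i}}$$
is scattered. Indeed $f_r(x-\bar rx^{q^2})=\frac{1-r^t}2(\bar x+r\bar x^{q^2})$, so $U_{f_r}$ is equivalent to $W(-\bar r,r)$. For $t=3$ and $r=1/c$ with $c^2+c=1$, we get $f_r=r^2(x^q+x^{q^3}+cx^{q^5})$ as a map on $K$. So $f_r$ extends the trinomial of [7] to every $n\equiv2\pmod4$, $n\geq 6$.

## 5. Proof of Theorem D

In this section $n=6$. For $x\in K$ we write $x_i=x^{q^i}$. The symbols $N$ and $\mathrm{Tr}$ denote the norm and trace from $K$ to $\mathbb F_{q^2}$. On $F=\mathbb F_{q^3}$ they restrict to the norm and trace over $\mathbb F_q$. Put $w=ab_2c_4$ and $\Delta=N(a)-N(c)$.

### 5.1 Reduction to a cubic form

The map $x\mapsto Ax_1+Bx_3+Cx_5$ is singular exactly when its Dickson determinant over $\mathbb F_{q^2}$ vanishes. This determinant is
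$$\mathcal D(A,B,C)=\begin{vmatrix}A&B&C\\C_2&A_2&B_2\\B_4&C_4&A_4\end{vmatrix}=N(A)+N(B)+N(C)-\mathrm{Tr}(AB_2C_4).$$

Fix $\varepsilon\in\mathbb F_{q^2}^*$ with $\bar\varepsilon=-\varepsilon$. Consider the five-dimensional $\mathbb F_q$-space
$$\mathcal E=\{(p,h,m)\in\mathbb F_{q^2}\times\mathbb F_q\times F:\ \mathrm{Tr}(m)=h+p+\bar p\},$$
with the cubic form $\Phi=N(m)-hp\bar p$. The hypersurface $\Phi=0$ is a twisted form of the Segre cubic.

Call a triple $(A,B,C)$ *admissible* if $A\ne0$, $C=-A_5$ and $\bar B=-B$. For an admissible triple put
$$P(A,B,C)=(p,h,m)=\varepsilon^{-1}\big(N(A),\ N(B),\ AB_2C_4\big).$$
The definitions give the following properties.

* We have $p\in\mathbb F_{q^2}^*$, $h\in\mathbb F_q$, $m\in F$, $N(C)=\varepsilon\bar p$ and $N(m)=hp\bar p$.
* The point $P(A,B,C)$ lies in $\mathcal E$ exactly when $\mathcal D(A,B,C)=0$.
* For $x\in K^*$, the *rescaled* triple $(Axx_1,Bxx_3,Cxx_5)$ is admissible, and its point is $N_{K/\mathbb F_q}(x)P(A,B,C)$.

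For $z\in K\setminus\mathbb F_q$, the triple $(z_1-z,\ z_3-z,\ z_5-z)$ is admissible. Its matrix is $(z_j-z_i)$ with $i$ even and $j$ odd, which has rank at most two. So its point $P(z)$ is a nontrivial zero of $\Phi$ in $\mathcal E$.

**Lemma 5.1.** *Every nontrivial zero of $\Phi$ in $\mathcal E$ is an $\mathbb F_q^*$-multiple of some $P(z)$.*

*Proof.* Let $(p,h,m)$ be such a zero. Then $p\ne0$, since otherwise $m=0$ and $h=0$. Choose $A$ with $N(A)=\varepsilon p$, put $C=-A_5$, and define $B$ by $B_2=-\varepsilon m/(AA_3)$. This triple is admissible, and its point is $(p,h,m)$.

Hence $\mathcal D(A,B,C)=0$, so $Ax_1+Bx_3+Cx_5=0$ for some $x\ne0$. After rescaling by $x$ we may assume $A+B+C=0$, that is, $B=A_5-A$.

The condition $\bar B=-B$ now reads $A+A_3=A_2+A_5$. So $k=A+A_3$ lies in $\mathbb F_{q^2}\cap F=\mathbb F_q$. Consider
$$R=AA_2+BA_1=AA_2+kA_1-A_1A_2-AA_1.$$
Using $A_3=k-A$ one finds $R^q=R$. Choose $E\in\mathbb F_{q^2}$ with $E\bar E=R$, and put
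$$G(x)=Ax_1+Ex_2+Bx_3-Ex_4+Cx_5 .$$

The $6\times6$ Dickson matrix $Z$ of $G$ is alternating. Its kernel contains $(1,0,1,0,1,0)$ and $(0,1,0,1,0,1)$, so $Z$ has the same rank as its leading $4\times4$ block. The Pfaffian of that block is $AA_2-E\bar E+BA_1=0$. As $A\neq0$, the matrix $Z$ has rank two.

Thus the alternating $\mathbb F_q$-form $\mathrm{Tr}_{K/\mathbb F_q}(xG(y))=\sum Z_{ij}x_iy_j$ has rank two. It is therefore the exterior product of two independent functionals $\mathrm{Tr}_{K/\mathbb F_q}(\alpha\,\cdot)$ and $\mathrm{Tr}_{K/\mathbb F_q}(\beta\,\cdot)$. With $z=\beta/\alpha\notin\mathbb F_q$ this gives
$$Z_{ij}=\alpha_i\alpha_j(z_j-z_i).$$
So $(A,B,C)$ is a rescaling of the triple of $z$. ∎

The polynomial $f$ fails to be scattered exactly when $x\mapsto f(zx)-zf(x)$ is singular for some $z\notin\mathbb F_q$. This map has coefficients $a(z_1-z)$, $b(z_3-z)$, $c(z_5-z)$. Its determinant is $\varepsilon\Lambda(P(z))$, where
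$$\Lambda(p,h,m)=N(a)p+N(b)h+N(c)\bar p-\mathrm{Tr}(wm).$$
The map $\Lambda:\mathcal E\to\mathbb F_{q^2}$ is $\mathbb F_q$-linear, so $\Pi=\ker\Lambda$ has dimension at least three. By Lemma 5.1,
$$f\text{ is scattered}\iff\Phi\text{ has no nontrivial zero on }\Pi.\tag{4}$$

### 5.2 Planes without rational zeros

**Lemma 5.2.** *Let $\Pi\subset\mathcal E$ be a subspace of dimension at least three on which $\Phi$ has no nontrivial zero. Then $h$ or $p$ vanishes identically on $\Pi$.*

*Proof.* By Chevalley–Warning, $\dim\Pi=3$. So $\Phi$ defines a plane cubic with no $\mathbb F_q$-point.

A smooth cubic has a rational point by Hasse's bound. An absolutely irreducible singular cubic has a unique singular point, which is rational. A component that is a rational line also has rational points. Our cubic must therefore be the union of three distinct conjugate lines defined over $F$. Let $\ell$ be one of them.

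Extend scalars to $K$. The functions $p,\bar p,h,m,m^q,m^{q^2}$ extend to linear forms $p,p',h,m_0,m_1,m_2$. The nontrivial element of $\mathrm{Gal}(K/F)$ preserves $\ell$, fixes $h$ and each $m_i$, and swaps $p$ and $p'$. On $\ell$ we have the polynomial identities
$$m_0+m_1+m_2=h+p+p',\qquad m_0m_1m_2=hpp'.$$

Suppose $hpp'\ne0$ on $\ell$. By unique factorisation we may renumber the $m_i$ so that $h\propto m_0$, $p\propto m_1$ and $p'\propto m_2$ on $\ell$. Conjugation gives $p'\propto m_1$, so $p,p',m_1,m_2$ are all proportional. The six forms span the two-dimensional space of linear forms on $\ell$, so $h$ and $p$ are independent.

The first identity now gives $m_0=h$ and $m_1+m_2=p+p'$. The second gives $m_1m_2=pp'$. Thus $\{p,p'\}=\{m_1,m_2\}$, and conjugation yields $p=p'=m_1=m_2$. The point of $\ell$ where $h=p$ is then the rational point $(p,h,m)=(1,1,1)$. This is a contradiction.

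Therefore either $h=0$ on $\ell$, or $p=p'=0$ on $\ell$. Both conditions define subspaces over $\mathbb F_q$, and the conjugates of $\ell$ span the plane. The lemma follows. ∎

### 5.3 The criterion

The point $(\varepsilon,0,0)\in\mathcal E$ is a zero of $\Phi$, and $\Lambda(\varepsilon,0,0)=\varepsilon\Delta$. By (4), a scattered $f$ has $\Delta\ne0$. Assume this from now on.

On $\mathcal E$ we have $\Lambda/\Delta=p+vh-\mathrm{Tr}(um)$. Substituting into the equation of $\mathcal E$ shows that $\Pi$ is given by
$$p=\mathrm{Tr}(um)-vh,\qquad(1-v-\bar v)\,h=\mathrm{Tr}\big((1-u-\bar u)m\big).\tag{5}$$

If $v+\bar v=1$, then $(-v,1,0)\in\Pi$ and $v\ne0$. Neither $h$ nor $p$ vanishes on $\Pi$, so $f$ is not scattered, by Lemma 5.2.

If $v+\bar v\ne1$, then (5) parametrises $\Pi$ by $m\in F$. There are two observations.

* The coordinate $h$ vanishes on $\Pi$ exactly when $u+\bar u=1$.
* The coordinate $p$ vanishes on $\Pi$ exactly when $u=v$. Indeed, $p=0$ forces $h=\mathrm{Tr}(m)$, so $\mathrm{Tr}((u-v)m)=0$ for all $m\in F$, and $F$ spans $K$ over $\mathbb F_{q^2}$. Conversely, if $u=v$, then (5) gives $h=\mathrm{Tr}(m)$ and $p=0$.

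In either case $\Phi=N(m)$ on $\Pi$, which has no nontrivial zero. Together with (4) and Lemma 5.2, this proves the criterion.

### 5.4 Identifying the two cases

Let $f$ be scattered. Its kernel is an $\mathbb F_{q^2}$-space, so $f$ is invertible. The inverse is a scattered polynomial of the same shape.

Suppose $u=v$, that is, $w=N(b)$. Then $b=0$ or $ac_4=bb_4$. In the second case the cofactor $b_2b_4-c_2a_4$ of $b$ in $\mathcal D(a,b,c)$ vanishes. So $f$ or $f^{-1}$ has no term in $x^{q^3}$. For $b=0$ the criterion reduces to $N_{K/\mathbb F_q}(a)\ne N_{K/\mathbb F_q}(c)$, which gives (P) or (LP).

Suppose $u+\bar u=1$. Then $u\ne0,1$, so $ac\ne0$. Put $\alpha=-a_1/c_1$. Using $w_4=a_4bc_2$, we compute
$$f(x+\alpha x_2)=\frac{w_4-N(a)}{a_4c_2}\,x_3+\frac{N(c)-w_4}{c_2c_4}\,x_5=-\frac{\Delta\bar u_4}{a_4c_2}\,(x_3+\gamma x_5),$$
where $\gamma=-\bar\alpha u_4/\bar u_4$. Here $\gamma\bar\gamma=\alpha\bar\alpha$, and $\gamma\ne\bar\alpha$ because $u+\bar u\ne0$.

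So $U_f$ contains the image of $W(\alpha,\gamma)$ under an invertible diagonal matrix. By Proposition 4.2 this image has dimension six, so it equals $U_f$. Hence $U_f$ is GL-equivalent to some $U(T,\theta)$ with
$$\bar\theta/\theta=-\bar u_4/u_4.\tag{6}$$
This completes the proof of Theorem D. ∎

**Corollary 5.3.** *For every $q$, the trinomial $x^q+x^{q^3}+cx^{q^5}$ is scattered if and only if $N(c)\ne1$ and*
$$\mathrm{Tr}_{q^6/q^3}\left(\frac{c-N(c)}{1-N(c)}\right)=1 .$$
*In that case its graph is GL-equivalent to some $U(T,\theta)$.*

*Proof.* Here $v=1$, and $u=v$ would force $c=1$. The displayed fraction is $u^{q^2}$. ∎

For $q$ odd and $c^2+c=1$ we get $1-N(c)=2(1-c)\ne0$ and $u=1/2$. This recovers the scatteredness theorems of [7] and [14]. By (6), these trinomials have $\bar\theta=-\theta$.

**Corollary 5.4.** *A maximum scattered subspace $U\subset\mathbb F_{q^6}^2$ whose stabiliser in GL is larger than $\mathbb F_q^*$ is GL-equivalent to some $U(T,\theta)$, to a graph of type (P) or (LP), or to the graph of a binomial $\delta x^{q^s}+x^{q^{s+3}}$.*

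*Proof.* We use the standard form argument of [11]. A matrix of rank one cannot map $U$ into $U$, because $U$ is scattered. So the matrices mapping $U$ into $U$ form a field $\mathbb F_{q^d}$, with $d\mid6$ and $d>1$.

After diagonalisation this field is $\{\mathrm{diag}(\lambda,\lambda^{q^s}):\lambda\in\mathbb F_{q^d}\}$. The intersection $U\cap(0\times K)$ is an $\mathbb F_{q^d}$-space, hence zero. Thus $U=U_f$, and every exponent $q^i$ occurring in $f$ has $i\equiv s\pmod d$. Scatteredness gives $s\not\equiv0\pmod d$. The cases $d=6$ and $d=3$ give monomials and the stated binomials. For $d=2$ apply Theorem D. ∎

## 6. Proof of Theorem C

The first assertion follows from Proposition 4.1 and Corollary 5.3.

**Lemma 6.1.** *No scattered $U(T,\theta)$ is ΓL-equivalent to a graph of type (P), (B) or (LP).*

*Proof.* Graphs of type (P) or (B) have stabilisers of order at least $q^t-1>q^2-1$. Type (LP) is closed under field automorphisms, so it suffices to exclude GL-equivalence.

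Let $f=f_++f_-$, where $f_+(x)=x^\rho$ and $f_-(x)=\delta x^{\rho^{-1}}$. Suppose $gU_f=U(T,\theta)$. Write $g:K\oplus K\to F^2\oplus\theta F^2$ in $F$-linear blocks $g_{ij}:K\to F^2$. Then
$$g_{21}+g_{22}f_++g_{22}f_-=Tg_{11}+Tg_{12}f_++Tg_{12}f_-.\tag{7}$$
Write $\sigma=\rho^k$ on $F$, with $\gcd(k,t)=1$. As powers of $\rho$, the automorphisms on the left have exponents $0,1,-1$ modulo $t$. Those on the right have exponents $k,k+1,k-1$.

Let $t\ge4$. If $g_{12}\ne0$, then both $k+1$ and $k-1$ lie in $\{0,\pm1\}$. This forces $k\in\{-1,-2\}\cap\{1,2\}$ modulo $t$, which is impossible for a unit $k$. So $g_{12}=0$. One of $\pm1$ differs from $k$, so (7) also gives $g_{22}=0$. Then $g$ is singular, a contradiction.

Let $t=3$. By (2) we may take $k=1$. Then (7) gives
$$g_{21}=Tg_{12}f_-,\qquad g_{22}f_+=Tg_{11},\qquad g_{22}f_-=Tg_{12}f_+ .$$
Hence $g_{11}=g_{12}f_+f_-^{-1}f_+$ and $g_{21}=g_{22}f_-f_+^{-1}f_-$. Comparing dimensions, $g^{-1}(\theta F^2)$ and $g^{-1}(F^2)$ are respectively the graphs of
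$$-f_+f_-^{-1}f_+:\ x\mapsto-\delta^{-\rho^2}\bar x,\qquad -f_-f_+^{-1}f_-:\ x\mapsto-\delta^{1+\rho^4}\bar x .$$
Since $g$ is $K$-linear, the first graph is $\theta$ times the second. This gives $\delta^{1+\rho^2+\rho^4}=\bar\theta/\theta$. Hence $N_{K/\mathbb F_q}(\delta)=1$, a contradiction. ∎

Lemma 6.1 and Proposition 3.3 exclude the linear sets of types (P), (LP) and (B) in all cases. It remains to compare with (T) and (Q), and to prove existence.

**Case 1.** Types (T) and (Q) do not occur for these parameters. Examples exist because $\mathcal N>0$ for $q>2$.

**Cases 2 and 3.** Consider the three properties
$$\theta\text{ is a square in }K,\qquad\operatorname{tr}(T^t)=0,\qquad\bar\theta=-\theta .$$
Each is preserved by conjugating $T$, by scaling $T$ or $\theta$ by an element of $F^*$, by replacing $(T,\theta)$ with $(T^{-1},\theta^{-1})$, and by field automorphisms. By Section 3, each is therefore an invariant of the PΓL-class of the linear set. Proposition 4.1 now excludes (Q), and the remark after Corollary 5.3 excludes (T).

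For existence in case 2, choose a square $\theta\notin F$, and then an irreducible $\chi$ with $\chi(0)\ne N_{K/\mathbb F_q}(\theta)^{-1}$.

For existence in case 3, choose an irreducible $\chi$ with nonzero linear coefficient. Then choose $\theta$ with $N_{K/\mathbb F_q}(\theta)\ne\chi(0)^{-1}$ and $\bar\theta\ne\pm\theta$. This is possible because each nonzero norm value has $(q^n-1)/(q-1)>2(q^t-1)$ preimages. In both cases Lemma 2.1(b) supplies $T$.

**Case 4.** Only the trinomials of [2] remain. Let $\mathcal C$ be the set of all $c\in K\setminus\mathbb F_{q^2}$ for which $x^q+x^{q^3}+cx^{q^5}$ is scattered. It contains the values found in [2] and is stable under $\mathrm{Aut}(K)$.

For $c\in\mathcal C$ put $y=(c-N(c))/(1-N(c))$. Then $y\notin\mathbb F_{q^2}$, and $y+\bar y=1$ by Corollary 5.3. This leaves $q^3-q$ possibilities for $y$. We have $c=y+(1-y)N(c)$, so $N(c)$ is a root of the cubic
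$$\prod_{i\in\{0,2,4\}}\big(y^{q^i}+(1-y^{q^i})X\big)-X .$$
One root is $1$, and $N(c)\ne1$. So each $y$ gives at most two values of $c$, and $|\mathcal C|\le2(q^3-q)$.

By Proposition 3.3, at most $2|\mathcal C|\le4(q^3-q)$ of our GL-classes define a linear set equivalent to that of such a trinomial. Finally,
$$\mathcal N=\frac{q^4(q-2)}2>4(q^3-q)\qquad\text{for all even }q\ge4.$$

The four cases cover every $t\ge3$ and every $q\ge3$. ∎
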